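# Modified scattering for the relativistic Vlasov–Maxwell system: bounded data and optimal rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove modified scattering for the three-dimensional relativistic Vlasov–Maxwell system with no regularity assumption on the particle distribution. Compact support and neutrality are not required. The results apply to solutions of any size whose field satisfies a weak decay bound, which amounts to decay faster than $t^{-5/3}$ inside the light cone. They apply unconditionally to small bounded distributions in a large incoming field. For Lipschitz, compactly supported data we find the exact rates of convergence. In particular, the error $t^{-1}\log^8t$ of Pankavich and Ben-Artzi, lowered to $t^{-1}\log^6t$ by Breton, is $t^{-1}\log t$, and this cannot be improved.

## 1. Introduction

### 1.1 Setting

There are finitely many species $\alpha$, with charges $e_\alpha\ne0$, masses $m_\alpha>0$ and $\kappa_\alpha=e_\alpha/m_\alpha$. Let $p$ be momentum per unit mass and $v=v(p)=p/\langle p\rangle$. The system is
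$$\partial_tf_\alpha+v\cdot\nabla_xf_\alpha+\kappa_\alpha(E+v\times B)\cdot\nabla_pf_\alpha=0,\qquad(\rho,j)=\sum_\alpha e_\alpha\int(1,v)f_\alpha\,dp,$$
$$\partial_tE=\nabla\times B-4\pi j,\quad \partial_tB=-\nabla\times E,\quad\nabla\cdot E=4\pi\rho,\quad\nabla\cdot B=0 .$$

By a *solution* we mean the following. The field $F=(E,B)$ is continuous on $[0,\infty)\times\mathbb R^3$ and locally log-Lipschitz in $x$. Each $f_\alpha\geq0$ is transported by the characteristic flow. Maxwell's equations hold in distributions. By Osgood's theorem and mollification, the flow consists of volume-preserving homeomorphisms. Every global $C^1$ solution is a solution in this sense.

Label the particles by $z=(\alpha,x_0,p_0)$ and put
$$d\mu=f_{\alpha,0}(x_0,p_0)\,dz,\qquad\Gamma=\langle p_0\rangle,\qquad w=\langle x_0\rangle\Gamma .$$
Integrals in $z$ include the sum over $\alpha$, and we often omit this index. The trajectory $(X,P)(t)$, with $V=v(P)$, satisfies
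$$\dot X=V,\qquad \dot V=\kappa\,\mathcal A(V)F(t,X),\qquad\mathcal A(v)F=\sqrt{1-|v|^2}\,(I-v\otimes v)(E+v\times B).$$
We extend it to $t<0$ by free motion and set $Y=X-tV$.

The field of a uniformly moving unit charge is
$$\mathcal C(y,v)=\frac{(1-|v|^2)\,(y,\;v\times y)}{(|y|^2-|v\times y|^2)^{3/2}} .$$
Given $(t,x)$ and $z$, define the retarded time $s$ by $R:=t-s=|x-X(s)|$, and let $n=(x-X(s))/R$. The Liénard–Wiechert field of the trajectory is $G^T+G^S$, where
$$G^T=\mathcal C\big(x-X(s)-RV(s),V(s)\big),\qquad G^S=(g,n\times g),\quad g=\frac{n\times((n-V(s))\times\dot V(s))}{(1-n\cdot V(s))^3R}.$$
Write
$$F=F^{\rm in}+F^T+F^S,\qquad F^T=\int eG^Td\mu,\quad F^S=\int eG^Sd\mu .$$
This is a Lagrangian form of the Glassey–Strauss decomposition [10]. The sum $F^T+F^S$ solves Maxwell's equations with source $(\rho,j)$. So the *incoming field* $F^{\rm in}$ is the vacuum solution with data $F(0,x)-\int e\,\mathcal C(x-x_0,v(p_0))\,d\mu$, and it depends only on the initial data.

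When $V_\infty=\lim_{t\to\infty}V(t)$ exists, define for $|q|<1$
$$F_t(q)=t^2F(t,tq),\qquad F_\infty(q)=\int e\,\mathcal C(q-V_\infty,V_\infty)\,d\mu,\qquad a_\alpha(v)=\kappa_\alpha\mathcal A(v)F_\infty(v).$$
Modified scattering is the convergence of
$$h_\alpha(t,x,p)=f_\alpha\big(t,\;x+tv-a_\alpha(v)\log t,\;p\big).$$
Note that $h_\alpha(t)=f_{\alpha,0}\circ\Phi_t^{-1}$, where
$$\Phi_t(z)=(\Xi(t),P(t)),\qquad \Xi=Y+a(V)\log t .$$

### 1.2 Previous results

Pankavich and Ben-Artzi [1] treat small, neutral, compactly supported data with $f_0\in C^2$ and $F(0)\in C^3$. They prove that $\int f_\alpha dx$, the rescaled densities, $F_t$ and $h_\alpha$ converge with errors $t^{-1}\log^kt$.

Breton [2] treats $C^1$ solutions with compactly supported data. He assumes the optimal decay of $F$ and, up to a logarithm, of $\nabla_xF$. This covers the solutions of [8, 9]. The powers $k$ compare as follows.

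| | $\int f_\alpha\,dx$ | $\rho,\ j$ | $F_t$ | $h_\alpha$ |
|---|---|---|---|---|
| Pankavich–Ben-Artzi [1] | 5 | 6 | 8 | 8 |
| Breton [2] | 5 | 6 | 6 | 6 |
| Theorem 3 below (optimal) | 0 | 1 | 1 | 1 |

Bigorgne [4] allows non-compact support and large fields, for smooth data with small $f_0$. His error is $t^{-1}\log^kt$ with a large $k$. He constructs a scattering map in [5], and Breton [3] shows that linear scattering generically fails.

Wei and Yang [7] prove global existence and decay for one species and large fields. They assume $f_0\in C^1$ and $f_0\le\epsilon_0(1+|x|+|p|)^{-k}$ with $k>9$. Their theorem gives no scattering statement.

Mattingly, Pankavich and Ben-Artzi [6] construct very regular solutions that decay faster because of charge cancellation. Without cancellation, their stated scattering error is still $t^{-1}\log^8t$. They indicate that their method extends to higher-order expansions, which are known for Vlasov–Poisson [15, 16].

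### 1.3 Results

Put $u=u(t,x)=1+(t-|x|)_+$ and $D=(1-|q|)^{-1}$. Fix $0<\varepsilon\le1$ and $\frac23<b\le1$. The constants $A,M$ in the following hypotheses may be arbitrarily large.

- **(H1)** $f_{\alpha,0}$ is measurable and $f_{\alpha,0}\le A\langle x\rangle^{-3-\varepsilon}\langle p\rangle^{-6-\varepsilon}$.
- **(H2)** $|F|\le M(1+t+|x|)^{-1}(1+|t-|x||)^{-b}$.
- **(H3)** $|F^{\rm in}|\le Mu^{-2-\varepsilon}$.

**Theorem 1.** *Assume (H1)–(H3). There are $C,\delta>0$, depending only on $b$ and $\varepsilon$, such that for $t\ge2$:*

*(a) $P_\infty=\lim P(t)$ exists for every label, $F_\infty$ is locally Hölder continuous, and $|F_t(q)-F_\infty(q)|\lesssim D^Ct^{-\delta}$.*

*(b) There is a map $\Phi_\infty=(X_\infty,P_\infty)$ with $|\Phi_t-\Phi_\infty|\lesssim w^Ct^{-\delta}$.*

*(c) The image of $f_{\alpha,0}\,dx_0dp_0$ under $\Phi_\infty$ has a bounded density $f_{\alpha,\infty}$, and*
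$$\Big|\int (h_\alpha(t)-f_{\alpha,\infty})\varphi\,dx\,dp\Big|\lesssim t^{-\delta}\|\varphi\|_{W^{1,\infty}}.$$

More decay gives strong convergence, still with no regularity of $f_0$. For a sufficiently large $N=N(b)$, consider:

- **(H1′)** $f_{\alpha,0}$ is measurable and $f_{\alpha,0}\le A(\langle x\rangle\langle p\rangle)^{-N}$.
- **(H3′)** $|F^{\rm in}|+u|\nabla_{t,x}F^{\rm in}|\le Mu^{-3}$.

**Theorem 2.** *(i) Assume (H1′), (H2) and (H3′). Then $\int f_\alpha dp\lesssim(1+t)^{-3}$, and Theorem 1 holds with $t^{-1}\log^2t$ in place of $t^{-\delta}$. For each species, $\Phi_\infty$ is a volume-preserving homeomorphism of $\mathbb R^6$, and*
$$h_\alpha(t)\to f_{\alpha,\infty}=f_{\alpha,0}\circ\Phi_\infty^{-1}\quad\text{in }L^r,\quad 1\le r<\infty.$$
*The convergence is uniform if $f_{\alpha,0}$ is continuous.*

*(ii) Let $b=1$. For every $M$ there is $A>0$ with the following property. Let $f_{\alpha,0}\ge0$ satisfy (H1′), and let $F^{\rm in}$ be a vacuum field satisfying (H3′) and the bound in (H2). Then there is a global solution with these data to which (i) applies.*

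Let $\rho_\alpha(v)=\langle p\rangle^5\int f_{\alpha,\infty}(x,p)\,dx$, extended by zero to $|v|\ge1$. This is the density of $V_\infty$ for species $\alpha$. Let $\rho_\infty=\sum e_\alpha\rho_\alpha$.

**Theorem 3.** *Assume (H2) and (H3′), and let the $f_{\alpha,0}$ be Lipschitz with compact support. Then $|\nabla_{t,x}F|\lesssim u^{-3}$, and the $f_{\alpha,\infty}$ are Lipschitz with compact support. For $t\ge2$ and compact $K\subset\{|q|<1\}$,*
$$\sum_\alpha\Big\|\int f_\alpha(t)\,dx-\int f_{\alpha,\infty}\,dx\Big\|_\infty\lesssim\frac1t,\tag{1.1}$$
$$\sup_{q\in\mathbb R^3}\big|t^3(\rho,j)(t,tq)-(1,q)\rho_\infty(q)\big|\lesssim\frac{\log t}t,\tag{1.2}$$
$$\sup_K|F_t-F_\infty|\lesssim\frac{\log t}t,\tag{1.3}$$
$$\sum_\alpha\|h_\alpha(t)-f_{\alpha,\infty}\|_\infty\lesssim\frac{\log t}t.\tag{1.4}$$
*These rates are optimal. Whenever $\rho_\infty\not\equiv0$, the reverse inequalities hold in (1.1)–(1.3) for large $t$, provided the interior of $K$ contains the supports of the $\rho_\alpha$. All four reverse inequalities hold for some arbitrarily small, smooth, neutral, compactly supported data.*

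The conditions on $F^{\rm in}$ can be checked on the Cauchy data.

**Proposition 4.** *Suppose $F(0)\in C^1$ and, for some $Q\in\mathbb R$,*
$$\big|\nabla^k\big(F(0,x)-(Qx/|x|^3,0)\big)\big|\lesssim|x|^{-2-\varepsilon-k}\qquad(|x|\ge1,\ k=0,1).\tag{1.5}$$
*Then (H1) implies (H3). Suppose further that $F(0)\in C^2$, that (1.5) holds with $\varepsilon=1$ for $k\le2$, and that $f_0$ is Lipschitz with $f_0+|\nabla_xf_0|\lesssim w^{-N}$. Then (H3′) holds.*

The small solutions of [8], which include those of [1], satisfy (H2) with $b=1$. Theorem 3 therefore applies to all of them. The Wei–Yang solutions satisfy (H1) and (H2), so Theorem 1 applies to them whenever (1.5) holds. A condition like (1.5) is also imposed for scattering in [4].

For large data, (H2) remains an assumption. We do not discuss uniqueness in Theorem 2(ii), or the asymptotics of $\nabla\rho$ and $\nabla j$ obtained in [1] for $C^2$ data.

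**Sources of ideas.** Lemma 5 and the dyadic splitting of the data follow Wei and Yang [7]. Estimating each velocity scale at a time adapted to it is an idea of Ionescu, Pausader, Wang and Widmayer [11]. The threshold $5/3$ appears in Pankavich's conditional theorem for Vlasov–Poisson [12]. Related results for non-relativistic models are in [13, 14]; in particular, [13] uses no derivatives of the Vlasov data. The hyperbolic potential of Section 6 is familiar in the physics literature; see [17].

**Conventions.** Exponents denoted by $C$ depend only on $b$ and $\varepsilon$. The exponents $\delta,\theta\in(0,1)$ may decrease from line to line. We write
$$\eta=t^{-1}\log t,\qquad\omega(r)=r\log(\mathrm e+1/r).$$
The function $\omega$ is increasing, and $\omega(\lambda r)\le\lambda\omega(r)$ for $\lambda\ge1$. The symbol $\Delta$ denotes a difference between two points, or between two labels of the same species.

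## 2. Trajectories and kernels

This section does not use Maxwell's equations.

**Lemma 5.** *Under (H2), $\langle P(t)\rangle\approx\Gamma$ and $|V(t)-V(0)|\lesssim\Gamma^{-1/2}$.*

*Proof.* Let $\Gamma_*=\max_{[0,T]}\langle P\rangle$. On $[0,T]$, the derivative of $t-|X(t)|$ is at least $1/(2\Gamma_*^2)$. By Hölder's inequality,
$$\int_0^T|F(t,X)|\,dt\lesssim\Big(\int_0^T(1+|t-|X||)^{-4b}dt\Big)^{1/4}\lesssim\Gamma_*^{1/2}.$$
Thus $\Gamma_*\le\min_{[0,T]}\langle P\rangle+O(\Gamma_*^{1/2})$, which proves the first claim. The second follows from $|\dot V|\lesssim|F|/\Gamma$. ∎

In particular $1-|V|\gtrsim\Gamma^{-2}$. If $t_z$ is a large constant times $\Gamma^2\langle x_0\rangle$, then
$$1-|X(t)|/t\gtrsim\Gamma^{-2}\quad(t\ge t_z),\qquad u(t,X(t))\gtrsim w^{-C}(1+t)\quad(t\ge0).\tag{2.1}$$

For $\frac23<\beta\le1$, consider the property
$$|F(t,tq)|\lesssim D^Ct^{-1-\beta}\qquad(t\ge1,\ |q|<1).\tag{P$_\beta$}$$
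Hypothesis (H2) implies (P$_b$). Under (P$_\beta$) we have $|\dot P|\lesssim\Gamma^Ct^{-1-\beta}$ for $t\ge t_z$, so $P_\infty$ exists. Integrate this bound, and use only $|V|\le1$ for $t\le t_z$. For $\beta<1$ and $t\ge0$ this gives
$$|X(t)-tV_\infty|+t|V(t)-V_\infty|\lesssim\Gamma^C(\langle x_0\rangle+t^{1-\beta}).\tag{2.2}$$
For $\beta=1$ it gives
$$|F(t,X(t))|\lesssim\frac{w^C}{(1+t)^2},\quad|P(t)-P_\infty|\lesssim\frac{w^C}{1+t},\quad|Y(t)|\lesssim w^C\log(2+t).\tag{2.3}$$

For $q\in\mathbb R^3$ put $\zeta_t=|q-X(t)/t|$ and $\zeta_\infty=|q-V_\infty|$.

**Lemma 6.** *Assume (H2) and (P$_\beta$) with $\beta<1$. Let $Z=\{\langle x_0\rangle\le L,\ \Gamma\le\Gamma_0\}$. For $t\ge1$ and $0<r\le1$,*
$$|\{z\in Z:\zeta_t<r\}|\lesssim\Gamma_0^CL^3r^3\min(t,r^{-1/\beta})^{3(1-\beta)}.$$
*Consequently, if $\beta\ne\frac34$,*
$$\int_Z\zeta_t^{-2}dz\lesssim\Gamma_0^CL^3t^{(3-4\beta)_+}.\tag{2.4}$$

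*Proof.* Let $\ell(\sigma)=L+\sigma^{1-\beta}$. The function $\ell(\sigma)/\sigma$ is decreasing, so we can define $\tau$ by $\ell(\tau)=r\tau$. By (2.2), $|Y(\sigma)|\lesssim\Gamma_0^C\ell(\sigma)$ on $Z$. Since the flow preserves volume, we may measure our set at any time, using $dp=\langle p\rangle^5dv$.

If $t\le\tau$, measure it at time $t$. The position lies in a ball of radius $rt$. Given the position, the velocity lies in a ball of radius $O(\Gamma_0^C\ell(t)/t)$. So the volume is $O(\Gamma_0^Cr^3\ell(t)^3)$.

If $t>\tau$, then (2.2) at the times $t$ and $\tau$ gives $|V(\tau)-q|\lesssim\Gamma_0^Cr$. Given $V(\tau)$, the position $X(\tau)$ lies in a ball of radius $O(\Gamma_0^C\ell(\tau))$. So the volume is $O(\Gamma_0^Cr^3\ell(\tau)^3)$.

Either $\tau^{1-\beta}\le L$ or $\tau\le(2/r)^{1/\beta}$. Hence $\ell(\tau)\lesssim Lr^{-(1-\beta)/\beta}$, and the first bound follows. To get (2.4), multiply it by $r^{-2}$ and sum over dyadic $r\le1$, splitting the sum at $r=t^{-\beta}$. The set $\{\zeta_t\ge1\}$ contributes at most $|Z|$. ∎

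We next record some facts about the kernels. Since $1-|V|\gtrsim\Gamma^{-2}$, the retarded time is Lipschitz in $(t,x)$ with constant $O(\Gamma^2)$, and
$$\Gamma^{-2}R\lesssim|x-X(t)|\le2R,\qquad\Gamma^{-2}R\lesssim|x-X(s)-RV(s)|\le2R.\tag{2.5}$$
Also $t-|x|\le s+|X(s)|\le2s_++|x_0|$, so
$$u\lesssim w(1+s_+).\tag{2.6}$$

The numerator of $g$ equals $(n-V)(n\cdot\dot V)-(1-n\cdot V)\dot V$. We have $|n-V|^2\le2(1-n\cdot V)$, and the form of $\mathcal A$ then gives $|n\cdot\dot V|\lesssim(1-n\cdot V)^{1/2}|F|/\Gamma$. The electric part of $G^T$ is $(1-|V|^2)(n-V)(1-n\cdot V)^{-3}R^{-2}$. Therefore
$$|G^T|\lesssim\Gamma^3R^{-2},\qquad|G^S|\lesssim\Gamma^3R^{-1}|F(s,X(s))|\,\mathbf 1_{s>0}.\tag{2.7}$$

Under (H1), the measure $\Gamma^3\mu$ is finite, and by Lemma 5 its image under $X(t)$ has a uniformly bounded density. So the kernels are uniformly integrable, and $F^T$, $F^S$ are well defined and continuous.

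Finally, let $k(y,v)$ be smooth and homogeneous of degree $-2$ in $y\neq0$. Suppose that $k$ and its first derivatives are bounded on $|y|=1$ by a fixed power of $(1-|v|)^{-1}$. For $1-|v|,\,1-|v'|\gtrsim\Gamma^{-2}$ and $m=\min(|y|,|y'|)$,
$$|k(y,v)-k(y',v')|\lesssim\Gamma^C\big[\min(m^{-2},|y-y'|m^{-3})+|v-v'|m^{-2}\big].\tag{2.8}$$

## 3. Proof of Theorem 1

### 3.1 The decay improves to $t^{-2}$

Let $x=tq$ with $t\ge1$ and $|q|<1$. If $s>0$, then $R<t$ and $s+|X(s)|\ge t/D$. So (H2) gives $|F(s,X(s))|\lesssim D/R$. By (2.5) and (2.7),
$$t^2(|G^T|+|G^S|)\lesssim D\,\Gamma^3\zeta_t^{-2}.\tag{3.1}$$

We claim that (P$_\beta$), with $\beta<1$ and $\beta\ne\frac34$, implies
$$J(t,q):=\int w^{\varepsilon/2}\Gamma^3\zeta_t^{-2}d\mu\lesssim D^Ct^{(3-4\beta)_+}.\tag{3.2}$$
By (H1), $w^{\varepsilon/2}\Gamma^3f_0\lesssim w^{-3-\varepsilon/2}$, which is integrable. Split the labels into three sets.

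1. The set where $\zeta_t\ge1/(2D)$ contributes $O(D^2)$.

2. Suppose $\zeta_t<1/(2D)$ and $|x_0|\ge t/(4D)$. Change variables to $(X(t),P(t))$ and use Lemma 5. The contribution is at most a constant times
$$t^2(D/t)^3\int_{|y-x|\le t}|y-x|^{-2}dy\int\langle p\rangle^{-3-\varepsilon/2}dp\lesssim D^3 .$$

3. On the remaining set, $|X(t)-x_0|\le t(1-\frac1{4D})$. Lemma 5 gives $|X(t)-x_0|\ge t(1-O(\Gamma^{-1/2}))$. Hence $\Gamma\lesssim D^2$. By (2.4), the part where $\langle x_0\rangle\approx L$ contributes $O(L^{-\varepsilon/2}D^Ct^{(3-4\beta)_+})$. Sum over dyadic $L$.

This proves (3.2). With (3.1) and (H3), it shows that (P$_\beta$) implies (P$_{\beta'}$) for $\beta'=\min(4\beta-2,1)$. The map $\beta\mapsto4\beta-2$ multiplies $\beta-\frac23$ by $4$. Start from a value in $(\frac23,b)$ whose orbit avoids $\frac34$. After finitely many steps we reach (P$_1$). Thus (2.3) holds, and (3.2) with $\beta=\frac67$ gives $J\lesssim D^C$.

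### 3.2 Convergence of the field

We have $|\mathcal C(q-V_\infty,V_\infty)|\lesssim\Gamma\zeta_\infty^{-2}$. So (3.1), the bound on $J$ and Fatou's lemma give
$$\int_{w>W}\big(t^2|G^T|+t^2|G^S|+|\mathcal C(q-V_\infty,V_\infty)|\big)d\mu\lesssim D^CW^{-\varepsilon/2}.\tag{3.3}$$

Lemma 6 with $\beta=\frac67$ gives the following bound with $\gamma=\frac52$:
$$|\{w\le W,\ \zeta_t<r\}|\lesssim W^Cr^\gamma\qquad(r>0,\ q\in\mathbb R^3,\ 1\le t\le\infty).\tag{M$_\gamma$}$$
The case $t=\infty$ follows from Fatou's lemma. We will later have $\gamma=3$ as well, so we treat both values. Put $\omega_{5/2}(r)=r^{1/2}$ and $\omega_3=\omega$. By dyadic summation, (M$_\gamma$) implies, for $0<r\le2$,
$$\int_{w\le W}(\zeta_t^{-1}+\zeta_t^{-2})\,dz\lesssim W^C,\qquad\int_{w\le W}\min(\zeta_t^{-2},r\zeta_t^{-3})\,dz\lesssim W^C\omega_\gamma(r).\tag{3.4}$$

At $x=tq$ with $t\ge2$,
$$t^2G^T=\mathcal C\big(q-V(s)-Y(s)/t,\;V(s)\big).$$
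By (2.5), the first argument has length at least a constant times $\Gamma^{-2}\zeta_t$. Since $u\ge t/D$, estimates (2.3), (2.6) and (2.7) give
$$|V(s)-V_\infty|+|Y(s)|/t\lesssim(Dw)^C\eta,\qquad t^2|G^S|\lesssim(Dw)^Ct^{-1}\zeta_t^{-1}.$$
Apply (2.8), and then (3.4) at the times $t$ and $\infty$. This yields
$$\int_{w\le W}\big|t^2(G^T+G^S)-\mathcal C(q-V_\infty,V_\infty)\big|\,dz\lesssim(DW)^C\omega_\gamma(\eta).\tag{3.5}$$
In the same way,
$$\int_{w\le W}|\mathcal C(q-V_\infty,V_\infty)-\mathcal C(q'-V_\infty,V_\infty)|\,dz\lesssim W^C\omega_\gamma(|q-q'|).\tag{3.6}$$

Combine (3.3), (3.5) and (H3), with $W$ a small power of $t$. This proves the estimate in (a). Next combine (3.3) and (3.6), with $W$ a small power of $2/|q-q'|$. This shows that $F_\infty$ has $C^\delta$ norm $O(D^C)$ on the ball of radius $1-1/D$.

### 3.3 Convergence of the particles

By (a), (2.1), (2.3) and this Hölder bound,
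$$|t^2\dot V(t)-a(V_\infty)|+|a(V(t))-a(V_\infty)|\log t\lesssim w^Ct^{-\delta}.\tag{3.7}$$
For $t\le t_z$ this is trivial, because $t_z\lesssim w^2$. Since $\dot Y=-t\dot V$, the function $Y+a(V_\infty)\log t$ has a limit $X_\infty=O(w^C)$. Moreover
$$\Xi(t)-X_\infty=\big(a(V(t))-a(V_\infty)\big)\log t+\int_t^\infty\big(\sigma^2\dot V(\sigma)-a(V_\infty)\big)\frac{d\sigma}\sigma.\tag{3.8}$$
This proves (b).

The map $\Phi_t$ is the flow followed by a continuous shear, so it is a volume-preserving homeomorphism. Hence $\int h\varphi=\int(\varphi\circ\Phi_t)f_0$. Since $\int w^{\varepsilon/2}d\mu<\infty$, the integral $\int\min(1,w^Ct^{-\delta})\,d\mu$ decays like a power of $t$. This gives the rate in (c). The limit measure has a bounded density because $0\le h\le\|f_0\|_\infty$. ∎

## 4. Proof of Theorem 2

Apply Theorem 1 with $\varepsilon=1$. Only finitely many exponents $C$ occur below, and $N$ is taken large compared with all of them. We can then sum any estimate on $\{w\le W\}$ over dyadic $W$ against $\mu$.

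### 4.1 Rates

Let $t\ge2$, and take two labels with $w\le W$ and the same position $X(t)$. We have
$$tV=X-\Xi+a(V)\log t,\qquad|\Xi|+|a(V)|\lesssim W^C.$$
So $|\Delta V|\lesssim W^C\eta$. The Hölder continuity of $a$ now gives $|\Delta a(V)|\log t\lesssim W^C$. Using the identity again, we get $|\Delta V|\lesssim W^C/t$.

Thus the labels with $w\le W$ have spatial density $O(W^C(1+t)^{-3})$; for $t\le2$ this follows from Lemma 5. This proves the bound on $\int f_\alpha dp$, and also (M$_3$).

Now sum (3.5) and (3.6) over dyadic $W$, with $\gamma=3$. We find that $|F_t-F_\infty|\lesssim D^Ct^{-1}\log^2t$, and that $F_\infty$ has modulus of continuity $O(\omega)$. So (3.7) holds with $t^{-1}\log^2t$ in place of $t^{-\delta}$. By (3.8), so do (b) and (c).

### 4.2 Regularity of the field

We will use
$$\int w^CR^{-i}d\mu\lesssim A(1+t+|x|)^{-i},\qquad i=1,2.\tag{4.1}$$
By Lemma 5, the spatial density of $w^C\mu$ is $O(A)$ in $L^1\cap L^\infty$, so the integral is always $O(A)$. For $t\ge1$ it is $O(At^{-i})$, by (3.4) with $\gamma=\frac52$. It remains to treat $|x|\ge4(1+t)$. There each label has either $R\gtrsim|x|$ or $w\gtrsim|x|$, and (4.1) follows from the $O(A)$ bound with a larger power of $w$.

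Fix $0<r\le1$ and $0\le k\le3$. For a field $G$, let $[G]_{r,k}$ be the supremum of $u^k|\Delta G|$ over pairs of points with $|t-t'|+|x-x'|\le r$. Let $\Lambda(T)$ be the same supremum for $F$, restricted to $t,t'\le T$, with $\Lambda(T)=0$ for $T<0$. It is finite by (H2).

For such a pair, put $R_*=\min(R,R')$ and $s^*=\max(s,s')$. By (2.3) and (2.6),
$$|s-s'|\lesssim\Gamma^2r,\qquad|V(s)-V(s')|\lesssim w^Cu^{-2}r.$$
As a function of $x-X(s)$ and $V(s)$, the kernel $G^T$ has degree $-2$. So (2.8) gives
$$|\Delta G^T|\lesssim w^C\big[\min(R_*^{-2},rR_*^{-3})+ru^{-2}R_*^{-2}\big].\tag{4.2}$$

For $s>0$, $G^S$ is a kernel of degree $-1$ applied to $F(s,X(s))$. Suppose $s,s'>0$. Divide the trajectory between these times into $O(\Gamma^2)$ steps of length at most $r$. By (2.1) and (2.6), $F$ changes along it by $O(w^Cu^{-k}\Lambda(s^*))$. Hence
$$|\Delta G^S|\lesssim w^C\big[ru^{-2}R_*^{-2}+ru^{-4}R_*^{-1}+u^{-k}R_*^{-1}\Lambda(s^*)\big].\tag{4.3}$$

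If $s,s'\le0$, then $\Delta G^S=0$. Suppose finally that exactly one of them is positive, say $s$. Then $s\lesssim\Gamma^2r$, $u\lesssim w$ and $||x-x_0|-t|\le r$. Since $|x-x_0|\le R+s$,
$$u^k|\Delta G^S|\lesssim w^CR^{-1}\lesssim w^C\big(|x-x_0|^{-1}+rR^{-2}\big).$$
The integral of $\langle x_0\rangle^{-3}|x-x_0|^{-1}$ over a sphere centred at $x$ is bounded uniformly in the centre and the radius. So these labels contribute $O(Ar)$.

Adding the cases and using (4.1), we obtain
$$u^k|\Delta F^S|\lesssim Ar+\int w^CR_*^{-1}\Lambda(s^*)\,d\mu.\tag{4.4}$$

**Lemma 7.** *Under the hypotheses of Theorem 2(i), $[F]_{r,k}\lesssim r+[F^T]_{r,k}$, uniformly in $r$.*

*Proof.* Let $S=r+[F^T]_{r,k}$. By (H3′), $[F^{\rm in}]_{r,k}\lesssim r$. By (4.1), $\int_{R_*\le\tau}w^CR_*^{-1}d\mu\lesssim\tau$. If $t,t'\le T$ and $R_*>\tau$, then $s^*\le T-\tau$. So for a small fixed $\tau$, (4.4) gives
$$\Lambda(T)\le C_1S+\tfrac12\Lambda(T)+C_1\Lambda(T-\tau).$$
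By induction, $\Lambda(T_0+1)\lesssim S$ for each fixed $T_0$.

For $t,t'\ge T_0$, (4.1) gives $\int w^CR_*^{-1}d\mu\lesssim1/T_0$. With $T_0$ large, we conclude that $\Lambda(T)\le C_2S+\frac12\Lambda(T)$ for all $T$. ∎

The density bound of §4.1 and (4.2) give
$$|\Delta F^T|\lesssim(1+t)^{-2}\big[\omega(r/(1+t))+ru^{-2}\big].$$
By Lemma 7,
$$[F]_{r,k}\lesssim\omega(r)\qquad\text{for every }k<3.\tag{4.5}$$

### 4.3 Strong convergence

*The map $\Phi_\infty$ is injective.* Suppose two labels have the same image. By (3.7) and (3.8), $t\Delta V\to0$ and $\Delta Y\to0$. Let
$$\Theta(t)=\sup_{\sigma\ge t}\big(|\Delta Y(\sigma)|+\sigma|\Delta V(\sigma)|\big).$$
For large $t$, (4.5) with $k=\frac52$ gives $|\Delta\dot V|\lesssim t^{-5/2}\omega(\Theta)$, with a constant depending on the two labels. Hence
$$\Theta(t)\lesssim\int_t^\infty\sigma^{-3/2}\omega(\Theta(\sigma))\,d\sigma.$$
Osgood's lemma, in the variable $t^{-1/2}$, gives $\Theta=0$ for large $t$. So the labels coincide.

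*The maps $\Phi_t$, $2\le t\le\infty$, are uniformly proper.* By Lemma 5 we may assume that $\Gamma$ is bounded. By (H2), $|\dot Y|\lesssim(1+|t-|X||)^{-2/3}$. The integral of this over $[0,t_z]$ is $O(\langle x_0\rangle^{1/3})$. For $t\ge t_z$ we have $|\dot Y|\lesssim1/t$. So
$$|\Xi(t)-x_0|\lesssim\langle x_0\rangle^{1/3}+\log t.$$
By Theorem 1(b), $\Xi$ changes by $O(1)$ after time $2w^{C/\delta}$. Thus $\sup_t|\Xi(t)-x_0|\lesssim\langle x_0\rangle^{1/3}$, which proves the claim.

Now let $t_i\to\infty$ and $\xi_i\to\xi$ in $\mathbb R^6$. The sequence $\Phi_{t_i}^{-1}(\xi_i)$ is bounded, and each of its limit points is mapped to $\xi$ by $\Phi_\infty$. So $\Phi_\infty$ is a proper continuous bijection, hence a homeomorphism, and $\Phi_t^{-1}\to\Phi_\infty^{-1}$ locally uniformly.

For $\varphi\in C_c$, dominated convergence gives $\int\varphi\circ\Phi_\infty=\int\varphi$. So $\Phi_\infty$ preserves volume. Also $\varphi\circ\Phi_t^{-1}\to\varphi\circ\Phi_\infty^{-1}$ uniformly, with supports in a fixed compact set. Approximate $f_0$ by such $\varphi$ in $L^r$, or uniformly if $f_0$ is continuous. This proves (i).

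### 4.4 Existence

Let $\mathcal X$ be the set of fields that satisfy (H2) with $b=1$ and constant $2M$, and $[F]_{r,0}\le2M\omega(r)$ for all $r\le1$. It is convex, and compact for locally uniform convergence. For $F\in\mathcal X$, form $F^T$ and $F^S$ from the trajectories of $F$, and put $\mathcal TF=F^{\rm in}+F^T+F^S$.

Each $F\in\mathcal X$ satisfies (P$_1$). Therefore Section 2, (M$_{5/2}$) and (4.1)–(4.4) hold, with constants depending only on $M$ and the species.

For $s>0$ we have $|t-|x||\le s+|X(s)|\lesssim w(1+s)$. So (2.3), (2.7) and (4.1) give
$$|F^T|+|F^S|\lesssim A(1+t+|x|)^{-2}+A(1+t+|x|)^{-1}(1+|t-|x||)^{-2}.$$
The spatial density of $w^C\mu$ is $O(A)$ in $L^1\cap L^\infty$. So (4.2) and (4.4) give $[F^T+F^S]_{r,0}\lesssim A\omega(r)$. Thus $\mathcal T\mathcal X\subset\mathcal X$ when $A$ is small.

If $F_i\to F$ in $\mathcal X$, the trajectories converge by Osgood uniqueness. At each $(t,x)$, the kernels then converge for almost every label and are uniformly integrable. So $\mathcal TF_i\to\mathcal TF$ pointwise, and hence in $\mathcal X$. The Schauder–Tychonoff theorem gives a fixed point, which is the required solution. ∎

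## 5. Theorem 3: upper bounds

Theorem 2(i) applies. Fix a ball $\mathcal B$ of labels that contains $\operatorname{supp}f_0$ and all the sets $\Phi_t^{-1}(\operatorname{supp}f_\infty)$, $t\geq2$.

On $\mathcal B$ we have $w\lesssim1$ and $|V|\le c_*<1$, so $v$ and $p$ are interchangeable coordinates. The trajectories stay in a convex region $|x|\le c_*t+L$, on which $u\approx1+t$. We cut $a$ off outside a neighbourhood of $\{|v|\le c_*\}$. This does not change $h$.

**Step 1. The functions $h(t)$ are uniformly Hölder continuous.**

For two distinct labels in $\mathcal B$ and $\sigma\ge1$, let $d(\sigma)=\sigma^{-1/4}|\Delta Y|+|\Delta V|$. This function is bounded, and $|\Delta X|\le\sigma d$. By (4.5) with $k=\frac{23}8$,
$$|\Delta\dot V|\lesssim\sigma^{-15/8}\omega(d).$$
Choose $C_1$ so that $\ell=\log(C_1/d)\ge1$. Since $\Delta\dot Y=-\sigma\Delta\dot V$,
$$\dot\ell\le\frac1{4\sigma}+C_2\sigma^{-9/8}\ell .$$
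The integrating factor from $\sigma$ to $t$ is $1+O(\sigma^{-1/8})$. So $\ell(t)\le C_3\ell(1)+\frac14\log t$.

The flow from time $1$ back to time $0$ is Hölder continuous, since $F$ is log-Lipschitz. Also $d(t)\lesssim\omega(|\Delta\Phi_t|)$, since $a$ is log-Lipschitz. Therefore
$$|\Delta z|\lesssim\big(t^{1/4}|\Delta\Phi_t|^{1/2}\big)^\theta\qquad(t\ge2).$$
Apply this at the time $\tau=\min(t,\,2+|\Delta\Phi_t|^{-4/3})$. Theorem 2 gives $|\Phi_\tau-\Phi_t|\lesssim\tau^{-3/4}$, so $|\Delta\Phi_\tau|\lesssim|\Delta\Phi_t|$. We obtain $|\Delta z|\lesssim|\Delta\Phi_t|^{\theta/6}$, uniformly in $t$. So the $h(t)$ are uniformly Hölder continuous, with supports in a fixed compact set.

**Step 2. Velocity averages and their fields.**

For smooth $\varphi(v)$, put $H(t,\xi,v)=\varphi(v)\langle p\rangle^5h(t,\xi,p)$. Then
$$\mathcal N_\varphi(t,q):=t^3\int\varphi f(t,tq,p)\,dp=t^3\int H\big(t,\;t(q-v)+a(v)\log t,\;v\big)\,dv.\tag{5.1}$$
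Substituting $v=q+(a(q)\log t-\xi)/t$ turns this into
$$\int H\big(t,\;\xi+(a(v)-a(q))\log t,\;v\big)\,d\xi.$$
On the support of the integrand, $|v-q|\lesssim\eta$, and hence $|\xi|\lesssim1$. For bounded $\xi$, the function $q\mapsto(a(v)-a(q))\log t$ is $O(t^{-1/2})$ and has Hölder seminorm $O(\log t)$. It is therefore uniformly Hölder continuous with half the exponent. By Step 1,
$$\|\mathcal N_\varphi(t)\|_{C^\theta}\lesssim\|\varphi\|_{C^1},$$
and the supports lie in a fixed ball.

We use the following classical estimate (see [18, Chapter 4]). If $k$ is smooth away from $0$ and homogeneous of degree $-2$, and $\mathcal N$ is supported in a fixed ball, then
$$\|k*\mathcal N\|_{C^{1,\theta}}\lesssim\|k\|_{C^2(S^2)}\|\mathcal N\|_{C^\theta}.$$
Expand a smooth kernel $k(y,v)$ of degree $-2$ in spherical harmonics of $y/|y|$. The coefficients decay rapidly in $C^1(|v|\le c_*)$. So
$$I_k(t,q):=\int e\,k(q-X(t)/t,V(t))\,d\mu\quad\text{is bounded in }C^{1,\theta}(\mathbb R^3)\text{ for }t\ge2.\tag{5.2}$$
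For $t\le2$, $f(t)$ is uniformly Hölder continuous, and the same bound holds without rescaling.

**Step 3. The gradient of the field.**

Let $G^C=\mathcal C(x-X(t),V(t))$ and $F^C=\int eG^Cd\mu=t^{-2}I_{\mathcal C}(t,x/t)$. We have
$$\partial_tG^C=-\sum_i\partial_{x_i}(V_iG^C)+\dot V\cdot\nabla_v\mathcal C.$$
So (5.2), for the kernels $\mathcal C$ and $v_i\mathcal C$, gives $|\nabla_{t,x}F^C|\lesssim(1+t)^{-3}$.

Put $y=x-X(s)-RV(s)$. On $[s,t]$ we have $|\dot V|\lesssim u^{-2}$, so
$$|y-(x-X(t))|\lesssim u^{-2}R^2,\qquad|V(s)-V(t)|\lesssim u^{-2}R.$$
Both $y$ and $x-X(t)$ have length comparable to $R$. Also $dy=dx-V(s)\,dt-R\dot V(s)\,ds$. With $\mathcal D=(-v\cdot\nabla_y\mathcal C,\nabla_y\mathcal C)$, it follows that
$$\nabla_{t,x}G^T=\mathcal D(y,V(s))+O(u^{-2}R^{-2}),\qquad\nabla_{t,x}G^C=\mathcal D(x-X(t),V(t))+O(u^{-2}R^{-2}).$$
By homogeneity,
$$|G^T-G^C|\lesssim u^{-2}R^{-1},\qquad|\nabla_{t,x}(G^T-G^C)|\lesssim u^{-2}R^{-2}.$$
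A singularity of order $R^{-1}$ produces no distributional derivative on the world line. So we can integrate, and (4.1) gives
$$|F^T-F^C|\lesssim u^{-3},\qquad|\nabla_{t,x}(F^T-F^C)|\lesssim u^{-4}.$$
Hence $[F^T]_{r,3}\lesssim r$, and Lemma 7 gives $|\nabla_{t,x}F|\lesssim u^{-3}$.

For large $u$ all retarded times are positive. So (4.3) with $k=3$ now gives $|\nabla_{t,x}F^S|\lesssim u^{-4}$, and (2.7) gives $|F^S|\lesssim u^{-3}$. Together with (H3′), this shows that $F_t-I_{\mathcal C}(t)=O(1/t)$ in $W^{1,\infty}(K)$ for each closed ball $K\subset\{|q|<1\}$.

We already know that $F_t-F_\infty=O(t^{-1/2})$ on $K$. Interpolation with (5.2) gives
$$F_\infty\in C^{1,\theta}(K),\qquad\|F_t-F_\infty\|_{W^{1,\infty}(K)}\lesssim t^{-\delta}.\tag{5.3}$$

**Step 4. The maps $\Phi_t$, $2\le t\le\infty$, are uniformly bi-Lipschitz on $\mathcal B$.**

By Step 3,
$$|\Delta\dot V|\lesssim(1+t)^{-3}|\Delta Y|+(1+t)^{-2}|\Delta V|,\qquad\Delta\dot Y=-t\Delta\dot V.\tag{5.4}$$
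Gronwall's inequality shows that $(1+t)^{-1/2}|\Delta Y|+|\Delta V|\lesssim|\Delta z|$. Hence $|\Delta\dot V|\lesssim(1+t)^{-2}|\Delta z|$. So $V_\infty$ is Lipschitz, and both $V-V_\infty$ and $X/t-V_\infty$ are $O(\eta)$ in $W^{1,\infty}(\mathcal B)$.

By (5.3) and the chain rule, $t^2\dot V-a(V_\infty)$ and $a(V)-a(V_\infty)$ are $O(t^{-\delta})$ in that norm. Then (3.8) gives
$$\|\Phi_t-\Phi_\infty\|_{W^{1,\infty}(\mathcal B)}\lesssim t^{-\delta}.\tag{5.5}$$

Next use (5.4) backwards from a time $T$. Let $y_*=\sup_{[T_0,T]}|\Delta Y|$. On $[T_0,T]$ we get $|\Delta V(\sigma)|\lesssim|\Delta V(T)|+\sigma^{-2}y_*$, and therefore
$$y_*\lesssim|\Delta Y(T)|+|\Delta V(T)|\log T+y_*/T_0.$$
Fix $T_0$ large enough to absorb the last term. Since the flow is bi-Lipschitz on bounded time intervals, $|\Delta z|\lesssim|\Delta\Phi_T|\log T$ for all $T\ge2$.

By (5.5), for $T\le t\le\infty$,
$$|\Delta z|\lesssim\big(|\Delta\Phi_t|+T^{-\delta}|\Delta z|\big)\log T.$$
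Fixing $T$ large proves the claim. In particular, $h(t)$ and $f_\infty$ are uniformly Lipschitz.

**Step 5. Proof of (1.3) and (1.4).**

On $\mathcal B$,
$$X/t=V_\infty-\eta\,a(V_\infty)+O(1/t),\qquad V=V_\infty-a(V_\infty)/t+o(1/t).\tag{5.6}$$
We compare $I_{\mathcal C}(t,q)$ with $F_\infty(q)$. Fix a large constant $C_1$. By (M$_3$), the labels with $\zeta_\infty\le C_1\eta$ contribute $O(\eta)$ to each integral. For the other labels, Taylor's formula gives
$$\begin{aligned}\mathcal C(q-X/t,V)-\mathcal C(q-V_\infty,V_\infty)={}&\eta\,a(V_\infty)\cdot\nabla_y\mathcal C(q-V_\infty,V_\infty)\\&+O\big(t^{-1}\zeta_\infty^{-2}+t^{-1}\zeta_\infty^{-3}+\eta^2\zeta_\infty^{-4}\big).\end{aligned}$$
The remainder integrates to $O(\eta)$ by (M$_3$). The main term integrates to
$$\eta\int_{|y|>C_1\eta}\Omega\Big(\frac y{|y|},q-y\Big)\frac{dy}{|y|^3},\qquad\Omega(n,v)=\sum_\alpha e_\alpha\rho_\alpha(v)\,a_\alpha(v)\cdot\nabla_y\mathcal C(n,v).$$
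The function $\Omega$ is Lipschitz and compactly supported in $v$. It has mean zero in $n\in S^2$, as does every first derivative of a function homogeneous of degree $-2$. Subtracting $\Omega(y/|y|,q)$ on $|y|<1$ shows that the integral is bounded. With Step 3, this proves (1.3).

It follows that $t^2\dot V-a(V_\infty)=O(\eta)$. So (3.8) gives $|\Phi_t-\Phi_\infty|\lesssim\eta$ on $\mathcal B$. Since $h(t)\circ\Phi_t=f_\infty\circ\Phi_\infty$ and $f_\infty$ is Lipschitz, $|h(t)-f_\infty|\lesssim\eta$ on $\Phi_t(\mathcal B)$. Both functions vanish elsewhere, so (1.4) holds.

**Step 6. Proof of (1.1) and (1.2).**

The Vlasov equation gives
$$\partial_t\int f\,dx=-\kappa\,\nabla_p\cdot\int(E+v\times B)\big(t,\xi+tv-a(v)\log t\big)\,h(t,\xi,p)\,d\xi.$$
By Steps 3 and 4 this is $O(t^{-2})$, which proves (1.1).

For large $t$, substitute $\xi=t(q-v)+a(v)\log t$ in (5.1). This is a $C^1$ diffeomorphism with Jacobian $t^3(1+O(\eta))$ in absolute value, and $v=q+O(\eta)$ on the support. By (1.4) and the Lipschitz bound on $f_\infty$,
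$$\mathcal N_\varphi(t,q)=\varphi(q)\rho_\alpha(q)+O(\eta).$$
Taking $\varphi=1$ and $\varphi=v_i$ proves (1.2). ∎

## 6. Theorem 3: lower bounds

### 6.1 All solutions with $\rho_\infty\not\equiv0$

For $|v|,|v'|<1$, put $y=v-v'$ and
$$\Pi=|y|^2-|v'\times y|^2=(1-v\cdot v')^2-(1-|v|^2)(1-|v'|^2).$$
Direct differentiation gives
$$-\nabla_v\frac{1-v\cdot v'}{\sqrt\Pi}=\frac{(1-|v'|^2)\big(y+v\times(v'\times y)\big)}{\Pi^{3/2}}.$$
So the limiting force is a gradient:
$$E_\infty(v)+v\times B_\infty(v)=-\nabla\Psi(v),\qquad\Psi(v)=\int\frac{1-v\cdot v'}{\sqrt\Pi}\,\rho_\infty(v')\,dv'.$$
By (5.3), $\Psi\in C^2$.

The kernel of $\Psi$ equals $\coth d_H(v,v')$, where $d_H$ is the distance in the Klein model of hyperbolic space. The function $(4\pi)^{-1}\coth d_H$ is a fundamental solution of minus the hyperbolic Laplacian. In the Klein model, the inverse metric is $(1-|v|^2)(I-v\otimes v)$ and the volume density is $(1-|v|^2)^{-2}$. Hence
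$$\nabla\cdot\Big(\frac{(I-v\otimes v)\nabla\Psi}{1-|v|^2}\Big)=-4\pi\rho_\infty.\tag{6.1}$$

Let $\nu=\sum_\alpha e_\alpha^2\rho_\alpha/m_\alpha\ge0$, and set
$$c_0:=-\int e\,a(V_\infty)\cdot\nabla\Psi(V_\infty)\,d\mu=\int\nu\sqrt{1-|v|^2}\,\big(|\nabla\Psi|^2-(v\cdot\nabla\Psi)^2\big)\,dv.$$
Suppose $c_0=0$. Then $\nabla\Psi$ vanishes on the open set $\{\nu>0\}$, which contains $\{\rho_\infty\ne0\}$. By (6.1), this forces $\rho_\infty\equiv0$. So $c_0>0$ whenever $\rho_\infty\not\equiv0$.

Choose $\psi\in C_c^2(\operatorname{int}K)$ equal to $\Psi$ near the supports of the $\rho_\alpha$. By (5.6),
$$\int e\,\big(\psi(V(t))-\psi(V_\infty)\big)\,d\mu=\frac{c_0}t+o\Big(\frac1t\Big),$$
$$\int\psi(q)\big(t^3\rho(t,tq)-\rho_\infty(q)\big)\,dq=\int e\,\big(\psi(X/t)-\psi(V_\infty)\big)\,d\mu=c_0\frac{\log t}t+O\Big(\frac1t\Big).$$
These identities give the reverse inequalities in (1.1) and (1.2).

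Gauss's law gives $\nabla\cdot E_t=4\pi t^3\rho(t,tq)$, and in the limit $\nabla\cdot E_\infty=4\pi\rho_\infty$. So the second quantity also equals $-\frac1{4\pi}\int\nabla\psi\cdot(E_t-E_\infty)\,dq$. This gives the reverse inequality in (1.3).

### 6.2 An example for (1.4)

Take two species with $e_\pm=\pm1$ and $m_\pm=1$. Choose small, smooth, compactly supported, $O(3)$-invariant distributions with equal integrals. Require that $f_{+,0}(0,0)>0$ and that $f_{-,0}$ vanish for $|p|\le1$. Let $B(0)=0$, and let $E(0)$ be the radial solution of Gauss's law. It is smooth, and it has compact support by neutrality.

By [8] there is a unique global solution. It satisfies (H2) with $b=1$ and a constant $M$ that tends to zero with the size of the data. By uniqueness the solution is symmetric, so $B=0$ and $E$ is radial.

Since $M$ is small, $\rho_-$ vanishes near $v=0$. The trajectory starting at $(0,0)$ is stationary, so $f_{+,\infty}(0,0)>0$. Hence $\rho_\infty(0)=\rho_+(0)>0$, and §6.1 applies.

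Write $\mathcal E_t(r)$, $\mathcal E(r)$ and $a(r)$ for the radial components of $E_t$, $E_\infty$ and $a_+$. Then $a=\lambda\mathcal E$ with $\lambda=(1-r^2)^{3/2}$. Gauss's law reads
$$r^2\mathcal E_t(r)=\int e\,\mathbf 1_{|X(t)|\le rt}\,d\mu.$$
Let $r$ range over a compact subinterval of $(0,r_0)$, with $r_0$ small. By (5.6) and the continuity of $\rho_+$,
$$\mathcal E_t=\mathcal E+4\pi\eta\,a\rho_++o(\eta)$$
uniformly on that interval.

Consider a positive particle with $|V_\infty|=r$. By (5.6) again,
$$t^2\dot V-a_+(V_\infty)=\eta\,\lambda a\,(4\pi\rho_+-\mathcal E')\frac{V_\infty}r+o(\eta).$$
Insert this in (3.8):
$$\Xi(t)-X_\infty=\eta\,c(r)\frac{V_\infty}r+o(\eta),\qquad c=a\,(4\pi\lambda\rho_+-\lambda\mathcal E'-a').$$
We have $\mathcal E'(0)=a'(0)=\frac{4\pi}3\rho_+(0)$. So $a(r)>0$ for small $r>0$, and $c(r)/a(r)\to\frac{4\pi}3\rho_+(0)$ as $r\to0$. Thus $c>0$ on $(0,r_0)$, after decreasing $r_0$.

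Take a nonzero $\chi\in C_c^\infty(0,r_0)$ with $\chi\ge0$. Since $V-V_\infty=O(1/t)$,
$$\iint\frac{x\cdot v}{|v|}\chi(|v|)\,\big(h_+(t)-f_{+,\infty}\big)\,dx\,dp=\eta\int c\,\chi\,\rho_+\,dv+o(\eta).$$
The coefficient of $\eta$ is positive, and the supports lie in a fixed compact set. Hence $\|h_+(t)-f_{+,\infty}\|_\infty\gtrsim t^{-1}\log t$ for large $t$. This completes the proof of Theorem 3. ∎

## 7. Proof of Proposition 4

Let $F^{\rm hom}$ solve the wave equation with initial value $F(0)$ and initial time derivative $(\nabla\times B(0),-\nabla\times E(0))$. Then $F-F^{\rm hom}$ is the field of the retarded potential
$$\int\frac{e\,(1,V(s))}{R(1-n\cdot V(s))}\,\mathbf 1_{|x-x_0|<t}\,d\mu.$$
Differentiating this in distributions gives the representation of [10]. In our notation it says that $F^{\rm in}=F^{\rm hom}+F^{(1)}-F^{(2)}$, where
$$F^{(1)}=t\sum_\alpha e_\alpha\int_{S^2}\!\int\frac{(n-v,\;v\times n)}{1-n\cdot v}f_{\alpha,0}(x-tn,p)\,dp\,dn,$$
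$$F^{(2)}=\sum_\alpha e_\alpha\iint_{|y+tv|>t}\mathcal C(y,v)\,f_{\alpha,0}(x-tv-y,p)\,dy\,dp .$$

Let $\mathcal M$ denote the mean over the sphere $|x_0-x|=t$. On this sphere and outside it, $\langle x_0\rangle\gtrsim u$. The part of a sphere lying in a ball of radius $L$ has area $O(L^2)$. Hence, for $m>2$,
$$\mathcal M\langle\cdot\rangle^{-m}\lesssim\min(u^{-m},t^{-2}u^{2-m}),\qquad\text{and so}\qquad t\,\mathcal M\langle\cdot\rangle^{-m}\lesssim u^{1-m}.\tag{7.1}$$

Write $F(0)$ as a smooth radial electric field, equal to $Qx/|x|^3$ for $|x|\ge1$, plus a remainder. By Kirchhoff's formula and (7.1), the radial part contributes a bounded field with bounded gradient to $F^{\rm hom}$. By Newton's shell theorem, this contribution vanishes for $t-|x|>1$. The remainder contributes $O(u^{-2-\varepsilon})$. Under the stronger hypotheses, its gradient is $O(u^{-4})$.

By (7.1), $|F^{(1)}|\lesssim u^{-2-\varepsilon}$. The same bound holds for $F^{(2)}$. Indeed $|\mathcal C(y,v)|\lesssim\langle p\rangle|y|^{-2}$, and for $m>3$,
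$$\sup_{x_1}\int_{\langle x_0\rangle\gtrsim u}\langle x_0\rangle^{-m}|x_0-x_1|^{-2}dx_0\lesssim u^{1-m}.$$
This proves (H3).

Under the stronger hypotheses, differentiate $F^{(1)}$ and $F^{(2)}$. The terms containing $\nabla_xf_0$ are estimated as above, with $m=N$. The other terms come from the factor $t$ in $F^{(1)}$ and from the moving boundary in $F^{(2)}$. They are bounded by a constant times $\int\langle p\rangle^C\mathcal Mf_0\,dp\lesssim u^{-N}$. This proves (H3′). ∎
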